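\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\titleformat{\section}{\Large}{\thesection}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\va}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}

\title{\Large\textbf{Inversion, conjugation and\\ the real locus of an algebraic stack}}
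\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
\emph{Ambrosi and de Gaay Fortman proved that the real locus of a real Deligne--Mumford stack is homeomorphic to the fixed locus of the associated topological groupoid with involution. We give a short proof. Galois cocycles are the ordinary fixed points of the involution $\varphi\mapsto\sigma(\varphi)^{-1}$ of the space of arrows, and this reduces the theorem to the fact that an equivariant local homeomorphism remains a local homeomorphism on fixed points. The same observation gives a direct proof of their covering theorem for real gerbes.}
\end{abstract}

\tableofcontents

\section{Introduction}

The set of isomorphism classes of real points of a Deligne--Mumford stack can be topologized using either real or complex points of a presentation. The main theorem of \cite{AG} says that the two topologies agree. The purpose of this note is to deduce that theorem from one elementary lemma, applied to one fibre product.

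\subsection{Two topologies on the real locus.}\label{sec:two}
Let $\X$ be a separated Deligne--Mumford stack of finite type over $\RR$, and let $U\to\X$ be a \emph{presentation}, that is, a surjective \'etale morphism from a scheme. Put $R=U\times_\X U$. The group $G=\Gal(\CC/\RR)=\{1,\sigma\}$ acts on the topological groupoid $\mathscr X=[R(\CC)\rightrightarrows U(\CC)]$. Consider the space of \emph{cocycles}
\[
Z=\{(x,\varphi)\in U(\CC)\times R(\CC)\mid \varphi\colon x\to\sigma(x),\ \ \sigma(\varphi)\circ\varphi=\id\}.
\]
Two cocycles $(x,\varphi)$ and $(y,\psi)$ are \emph{equivalent} if $\psi\circ g=\sigma(g)\circ\varphi$ for some arrow $g\colon x\to y$. The \emph{fixed locus} $\va{\mathscr X^G}$ is the quotient space of $Z$ by this relation. Galois descent attaches a real object to each cocycle, and the resulting map
\[
q\colon Z\longrightarrow\va{\X(\RR)}
\]
induces a bijection $\va{\mathscr X^G}\to\va{\X(\RR)}$, see Section \ref{sec:descent}.

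Now choose a presentation $V\to\X$ for which $\pi\colon V(\RR)\to\va{\X(\RR)}$ is surjective. The quotient topology defined by $\pi$ is the \emph{real analytic topology} of \cite[Definition 7.5 and Corollary 7.8]{dGF}.

\begin{theorem}[{\cite[Theorem 1.4]{AG}}]\label{thm:main}
For every presentation $U$ of a separated Deligne--Mumford stack $\X$ of finite type over $\RR$, the map $q$ is continuous and open for the real analytic topology. In particular, it induces a homeomorphism $\va{\mathscr X^G}\xrightarrow{\sim}\va{\X(\RR)}$.
\end{theorem}

The proof in \cite{AG}, which is the only earlier one that we know, makes $Z$ into the space of objects of a new topological groupoid. It introduces open equivalences of groupoids, and shows that they pass to these new groupoids and induce homeomorphisms on coarse spaces \cite[Lemmas 2.2, 2.10, 2.11 and Proposition 2.12]{AG}. It then deduces that $\va{\mathscr X^G}$ is independent of $U$, and finally treats the case $U=V$ \cite[Proposition 3.5 and Theorem 3.8]{AG}.

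We compare $Z$ with $V(\RR)$ directly, and need none of these steps. One would like to use $V\times_\X U$ for this, but its real points only see the objects that lift to $U(\RR)$. The remedy is to take $U$ twice, and to let conjugation exchange the two copies. The fixed locus of $(V\times_\X U\times_\X U)(\CC)$ then maps to both $Z$ and $V(\RR)$ by local homeomorphisms, and the theorem follows.

\subsection{The map to the coarse moduli space.}
The same involution simplifies the principal application of Theorem \ref{thm:main}.

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{AG}}]\label{thm:cover}
Let $\X$ be as in Theorem \ref{thm:main}, and let $f\colon\X\to M$ be its coarse moduli space. Suppose that all objects of $\X(\CC)$ have the same number of automorphisms. Then $f_\RR\colon\va{\X(\RR)}\to M(\RR)$ is locally trivial over $M(\RR)$, with finite discrete, possibly empty, fibres. Thus $f_\RR$ is open, its image is open and closed, and it is a covering of its image.
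\end{theorem}

In \cite[Section 4]{AG}, one passes to the reduced stack, proves that its inertia is flat, and neutralizes the resulting gerbe. We use instead the standard local description of $\X$ as a finite quotient, and count arrows.

\subsection{Related work.}
The formalism of fixed points for group actions on stacks is due to Romagny \cite{Rom}. Fibre powers of a presentation are a classical tool for lifting rational points, see \cite[Chapitre 6]{LMB}. The closest precedent for our argument is the construction of Aizenbud and Avni \cite[Section 1.3]{AA}, who obtain pointwise surjective presentations as spaces of descent data. Proposition \ref{prop:exists} below is an explicit form of their construction for $\CC/\RR$. For classifying stacks over local fields, \v Cesnavi\v cius \cite{Ces} compared the topology defined by cocycles with the topology defined by the stack. Testing openness on a fibre product, as we do in \eqref{eq:exchange}, is standard, see e.g.\ \cite[Lemma 2.6]{Ces}. For other recent work on fixed loci, see \cite{MMW} for real quotient stacks and \cite{Par} for differentiable stacks.

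\subsection{Organization of the paper.}
Section \ref{sec:inv} contains the topological lemma and the description of cocycles as fixed points. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:cover} in Section \ref{sec:gerbes}. No result of \cite{AG} is used.

\subsection{Notation and conventions.}\label{sec:notation}
A \emph{$G$-space} is a topological space $A$, not necessarily Hausdorff, with a continuous involution; $A^G$ is the subspace of fixed points. Source and target maps are written $s$ and $t$.

Except in Remark \ref{rem:smooth}, $\X$ is as in Theorem \ref{thm:main}. Its diagonal is finite, so for presentations $U$ and $V$, the fibre product $V\times_\X U$ is a scheme, finite over $V\times_\RR U$. A complex point of it is an \emph{arrow} $\alpha\colon v\to x$. By this we mean points $v\in V(\CC)$ and $x\in U(\CC)$, together with an isomorphism between their images in $\X(\CC)$. Complex conjugation sends $\alpha$ to an arrow $\sigma(\alpha)\colon\sigma(v)\to\sigma(x)$, and respects composition. Apart from the stack axioms, the proof of Theorem \ref{thm:main} uses only that an \'etale morphism of schemes locally of finite type over $\RR$ is a local homeomorphism on complex points \cite[Expos\'e XII, Proposition 3.1 and Remarque 3.3]{SGA1}.

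\section{Spaces and groupoids with involution}\label{sec:inv}

This section provides the two ingredients of the proof.

\subsection{Fixed points of local homeomorphisms.}
The following lemma is the usual reason why \'etale morphisms are local homeomorphisms on real points (compare \cite[Lemma 4.10]{AG}).

\begin{lemma}\label{lem:fixed}
If $h\colon A\to B$ is an equivariant local homeomorphism of $G$-spaces, then $h^G\colon A^G\to B^G$ is a local homeomorphism.
\end{lemma}

\begin{proof}
Let $x\in A^G$, and let $N$ be an open neighbourhood of $x$ on which $h$ is injective. Intersecting $N$ with its image under the involution, we may assume that $N$ is $G$-stable. Then $h$ is an equivariant homeomorphism from $N$ onto the open set $h(N)$. Hence it maps $N\cap A^G$ homeomorphically onto $h(N)\cap B^G$.
\end{proof}

\subsection{Cocycles as fixed points.}
From now on, we make $R(\CC)$ into a $G$-space by means of the \emph{twisted} involution
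\[
\tau(\varphi)=\sigma(\varphi)^{-1}.
\]
If $\varphi\colon x\to y$, then $\tau(\varphi)\colon\sigma(y)\to\sigma(x)$. So $\varphi$ is fixed exactly when $y=\sigma(x)$ and $\sigma(\varphi)\circ\varphi=\id$. The continuous maps $(x,\varphi)\mapsto\varphi$ and $\varphi\mapsto(s(\varphi),\varphi)$ therefore give an identification of topological spaces
\begin{equation}\label{eq:Z}
Z=R(\CC)^G.
\end{equation}

\section{Fixed loci and real Deligne--Mumford stacks}\label{sec:main}

After recalling the definition of $q$ in Section \ref{sec:descent}, we prove Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:compl} contains two complements.

\subsection{Galois descent.}\label{sec:descent}
The stack axiom for the covering $\Spec\CC\to\Spec\RR$ says that $\X(\RR)$ is equivalent to the groupoid of descent data, that is, of objects $\eta\in\X(\CC)$ with an isomorphism $\varphi\colon\eta\to\sigma^*\eta$ such that $\sigma^*\varphi\circ\varphi=\id$. A cocycle $\varphi\in Z$ is such a datum, and $q(\varphi)$ is the class of the corresponding real object. Two cocycles thus have the same image under $q$ if and only if they are equivalent.

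For $\xi\in\X(\RR)$, the object $\xi_\CC$ is isomorphic to the image of some $x\in U(\CC)$. For any such $x$, we can transport the descent datum of $\xi$ to a cocycle with source $x$. In particular, $q$ is surjective. Finally, the descent datum of a point $v\in V(\RR)$ is $\id_v$. Hence, for $v\in V(\RR)$ and $\varphi\in Z$,
\begin{equation}\label{eq:descent}
\pi(v)=q(\varphi)\iff \varphi=\sigma(\alpha)\circ\alpha^{-1}\ \text{ for some arrow }\alpha\colon v\to s(\varphi).
\end{equation}

\subsection{Comparison of the topologies.}\label{sec:proof}
We keep the notation of Section \ref{sec:two}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T=V\times_\X U\times_\X U$. A complex point of $T$ is a pair of arrows $(\alpha\colon v\to x,\ \beta\colon v\to y)$ with $v\in V(\CC)$ and $x,y\in U(\CC)$. The projections
\[
a\colon T\to R,\quad(\alpha,\beta)\mapsto\beta\circ\alpha^{-1},
\qquad\qquad
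b\colon T\to V,\quad(\alpha,\beta)\mapsto v
\]
are \'etale, being base changes of $V\to\X$ and $R\to\X$. Give $T(\CC)$ the involution
\[
(\alpha,\beta)\longmapsto(\sigma(\beta),\sigma(\alpha)).
\]
Then $b$ is equivariant for $\sigma$ on $V(\CC)$, and $a$ is equivariant for $\tau$ on $R(\CC)$, because $\sigma(\alpha)\circ\sigma(\beta)^{-1}=\tau(\beta\circ\alpha^{-1})$. By Lemma \ref{lem:fixed} and \eqref{eq:Z}, we obtain local homeomorphisms
\[
Z\xleftarrow{\ \ a^G\ \ }T(\CC)^G\xrightarrow{\ \ b^G\ \ }V(\RR).
\]
The points of $T(\CC)^G$ are the pairs $(\alpha,\sigma(\alpha))$ where the source of $\alpha$ is real. So \eqref{eq:descent} says that $q(\varphi)=\pi(v)$ if and only if $\varphi$ and $v$ are the images of a common point of $T(\CC)^G$. In other words, for $O\subset Z$ and $O'\subset V(\RR)$,
\begin{equation}\label{eq:exchange}
\pi^{-1}(q(O))=b^G\bigl((a^G)^{-1}(O)\bigr),
\qquad
q^{-1}(\pi(O'))=a^G\bigl((b^G)^{-1}(O')\bigr).
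\end{equation}
If $O$ and $O'$ are open, so are the right-hand sides. The first equality then shows that $q$ is open. Every open subset $S$ of $\va{\X(\RR)}$ equals $\pi(O')$ for the open set $O'=\pi^{-1}(S)$, so the second shows that $q$ is continuous. A continuous open surjection is a quotient map, and the theorem follows.
\end{proof}

\subsection{Complements.}\label{sec:compl}
The definition of the real analytic topology presupposes that $V$ exists and that the choice of $V$ does not matter \cite[Theorem 7.4 and Proposition 7.6]{dGF}. The proof above does not use the second fact. It reproves it, since $V$ was arbitrary and $Z$ does not involve $V$. The first fact also follows from \eqref{eq:Z}: being quasi-compact, $\X$ has an affine presentation, and one can take for $V$ the scheme $R'$ below.

\begin{proposition}\label{prop:exists}
If $U$ is affine, there is a presentation $R'\to\X$ with $R'(\RR)=Z$ which induces the surjection $q$ on real points.
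\end{proposition}

\begin{proof}
The scheme $R$ is affine. Let $i\colon R\to R$ be the inversion. The semilinear involution $\tau=i\times\sigma$ of $R_\CC$ defines a real form $R'=\Spec\mathcal O(R_\CC)^\tau$ of $R_\CC$, and $R'(\RR)=Z$ by \eqref{eq:Z}. Write $p\colon U\to\X$ for the presentation. The tautological isomorphism $\theta\colon p\circ s\to p\circ t=p\circ s\circ i$ satisfies $i^*\theta=\theta^{-1}$. It is therefore a descent datum, for the Galois covering $R_\CC\to R'$, on the surjective \'etale morphism $R_\CC\to R\xrightarrow{p\circ s}\X$. The descended morphism $R'\to\X$ is again surjective and \'etale. Over the real point $\varphi\in Z$ of $R'$, the descent datum $\theta$ restricts to $\varphi$, so this point maps to $q(\varphi)$.
\end{proof}

\begin{remark}\label{rem:smooth}
Theorem \ref{thm:main} remains true for any algebraic stack of finite type over $\RR$ with separated, quasi-compact diagonal, and for smooth surjections $U\to\X$ and $V\to\X$ with $\pi$ surjective. Now $R$ and $T$ are locally separated algebraic spaces, so they have analytifications \cite[Chapter I, Proposition 5.18]{Knu}, and $a$ and $b$ are smooth. The proof only needs $a^G$ and $b^G$ to be open.

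So let $h\colon A\to B$ be a smooth morphism of complex analytic spaces that commutes with anti-holomorphic involutions, both written $\tau$, and let $x\in A^G$. Every holomorphic germ at $x$ is a complex linear combination of two germs $w$ satisfying $w\circ\tau=\overline w$. We can thus choose germs $w_1,\dots,w_d$ of this kind that restrict to coordinates on the fibre of $h$ through $x$. On a stable open neighbourhood of $x$, the map $(h,w_1,\dots,w_d)$ is an equivariant local homeomorphism to $B\times\CC^d$. By Lemma \ref{lem:fixed}, near $x$ the map $h^G$ is a local homeomorphism to $B^G\times\RR^d$ followed by the projection to $B^G$. Hence it is open.
\end{remark}

\section{Real gerbes and coverings}\label{sec:gerbes}

We turn to Theorem \ref{thm:cover}. Let $n$ be the common order of the automorphism groups. We choose a convenient presentation in Section \ref{sec:chart}, and use it to trivialize $f_\RR$ in Section \ref{sec:triv}.

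\subsection{The complex locus.}\label{sec:chart}
We use two standard facts, neither of which depends on the hypothesis on automorphisms. First, $M$ is a separated algebraic space of finite type over $\RR$, and $f$ is proper and induces a bijection $\va{\X(\CC)}\to M(\CC)$, see \cite{KM} and \cite[Theorem 11.1.2]{Ols}. Second, there is an \'etale covering $\{M_i\to M\}$ by affine schemes such that $\X\times_MM_i\cong[U_i/\Gamma_i]$, where $\Gamma_i$ is a finite group acting on a scheme $U_i$ \cite[Lemma 2.2.3]{AV}. The maps $M_i(\CC)\to M(\CC)$ are local homeomorphisms, and $M(\RR)=M(\CC)^G$ carries the subspace topology.

\begin{lemma}\label{lem:chart}
The presentation $U=\coprod U_i$ is a separated scheme, and the map $c\colon U(\CC)\to M(\CC)$ is a surjective local homeomorphism.
\end{lemma}

\begin{proof}
The morphism $U_i\to M_i$ is proper and surjective. So $U_i$ is separated, and $U_i(\CC)\to M_i(\CC)$ is a closed surjection whose fibres are the $\Gamma_i$-orbits. It is thus the quotient map by $\Gamma_i$, and hence open. It remains to see that it is locally injective. Given $x\in U_i(\CC)$, choose an open neighbourhood $N$ with $\gamma N\cap N=\emptyset$ for all $\gamma\notin\Stab(x)$. For $y\in N$ we have $\Stab(y)\subset\Stab(x)$, with equality because both groups have order $n$. If also $\gamma y\in N$, then $\gamma\in\Stab(x)=\Stab(y)$, so $\gamma y=y$.
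\end{proof}

\subsection{The real locus.}\label{sec:triv}
We form $R$, $Z$ and $q$ using the presentation of Lemma \ref{lem:chart}. The spaces $U(\CC)$ and $R(\CC)$ are then Hausdorff.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
The map $r=c\circ s=c\circ t\colon R(\CC)\to M(\CC)$ is a local homeomorphism with $r\circ\tau=\sigma\circ r$. By Lemma \ref{lem:fixed} and \eqref{eq:Z}, the map
\[
r^G=f_\RR\circ q\colon Z\longrightarrow M(\RR)
\]
is a local homeomorphism. In particular, $f_\RR$ is continuous by Theorem \ref{thm:main}.

Fix $m\in M(\RR)$ and $x\in c^{-1}(m)$. Since $c(\sigma(x))=m$, there are exactly $n$ arrows $x\to\sigma(x)$, as well as $n$ arrows $x\to x$. Over an open neighbourhood $B$ of $m$ in $M(\RR)$, extend $x$ to a continuous section $u$ of $c$. Extend these two sets of arrows to continuous sections $\varphi_1,\dots,\varphi_n$ and $g_1,\dots,g_n$ of $r$, respectively. As the points of $B$ are real, the conjugate of a section over $B$ is again a section.

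Two sections of a local homeomorphism with Hausdorff source agree on an open and closed set. Shrinking $B$, we may therefore assume that $\varphi_i\colon u\to\sigma(u)$ and $g_j\colon u\to u$ throughout $B$. Shrinking it again, we may assume that each of the finitely many equations
\[
\varphi_i=\varphi_k,\qquad g_i=g_k,\qquad \sigma(\varphi_i)\circ\varphi_i=\id_u,\qquad \varphi_k\circ g_j=\sigma(g_j)\circ\varphi_i
\]
holds either everywhere or nowhere on $B$.

Let $y\in B$. By the first two families of equations, the $\varphi_i(y)$ are distinct and so are the $g_j(y)$. Hence they are all the arrows $u(y)\to\sigma(u(y))$ and $u(y)\to u(y)$. By the last two families, neither the set $I=\{i\mid\varphi_i(y)\in Z\}$ nor the equivalence relation $q(\varphi_i(y))=q(\varphi_k(y))$ on $I$ depends on $y$. Let $J\subset I$ be a set of representatives. By Section \ref{sec:descent}, every point of $f_\RR^{-1}(y)$ comes from a cocycle with source $u(y)$. Therefore
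\[
B\times J\longrightarrow f_\RR^{-1}(B),\qquad(y,i)\longmapsto q(\varphi_i(y))
\]
is a bijection over $B$. It is continuous and open, because $q$ is so by Theorem \ref{thm:main}, and so is each section $\varphi_i\colon B\to Z$ of the local homeomorphism $r^G$. This is the required trivialization.
\end{proof}

\end{document}
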